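\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal{K}}
\newcommand{\Real}{\mathbb R}
\newcommand{\grad}{\nabla}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of large mass global existence and decay for $L^1$-critical nonlocal aggregation equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We consider $L^1$-critical aggregation-diffusion equations in $\Real^d$, $d\geq 2$, whose interaction potential decays faster than the Newtonian one. Bedrossian proved that sufficiently spread out data of any mass give global solutions, which decay like $t^{-1}$ and approach a solution of the pure diffusion equation at an explicit rate. We give a short proof of this result. Its core is one barrier argument, the same for linear and nonlinear diffusion: the integrals $\int u^p\,dx$, $p\geq 3$, cannot cross an explicit family of decreasing functions of time. This yields global existence and the $L^\infty$ decay together, with no iteration. The convergence rates then follow from a bound on the drift.

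\section{Introduction}
This note concerns the Cauchy problem
\begin{equation}\label{def:ADD}
\left\{
\begin{array}{l}
u_t+\grad\cdot(ub)=\Delta u^m,\qquad m=2-2/d,\\
b=\grad\K\ast u,\\
u(0)=u_0\geq 0,
\end{array}
\right.
\end{equation}
in $\Real^d$, $d\geq 2$. We write $M=\norm{u_0}_1>0$ for the conserved mass and $L^1_+$ for the non-negative integrable functions. When $\K$ is the Newtonian potential, \eqref{def:ADD} is the parabolic-elliptic Patlak-Keller-Segel model of chemotaxis, with porous media diffusion if $d\geq3$. That model has a mass-preserving scaling symmetry and a critical mass above which solutions can blow up \cite{BDP,BCL}. Blow-up above a critical mass also occurs for the Bessel potential \cite{BRB}.

Bedrossian \cite{B14} showed that when $\K$ decays faster than the Newtonian potential, as the Bessel potential does, any profile of any mass leads to a global decaying solution once it is dilated enough. For $d=2$ his proof uses the Fokker-Planck semi-group in weighted spaces. For $d\geq3$ it is a bootstrap between the relative entropy and truncated $L^p$ norms, the latter estimated with the Calder\'on-Zygmund inequality. In both cases the $L^\infty$ decay and the convergence rates are then taken from \cite{B11}, where the decay is obtained by Alikakos iteration \cite{Alikakos}.

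For linear diffusion there are other approaches. Global existence alone follows from the small data theorem of Karch and Suzuki \cite{KS}, and large mass solutions for the Bessel potential in $\Real^2$ are also constructed in \cite{BCKZ}. Gaussian asymptotics are proved in \cite{CCS} under smallness conditions, and in \cite{KSoga} for large data when the kernel is regular or repulsive. For nonlinear diffusion, iteration remains the usual route to $L^\infty$ estimates; see for example \cite{LM}.

Our purpose is to prove both theorems of \cite{B14} in full from a single estimate, Proposition \ref{prop:decay} below. Besides the local theory and standard heat kernel bounds, we use only the Sobolev inequality and, for the rate in $d\geq3$, the two classical entropy inequalities of the porous media equation. The class of kernels is that of \cite{B14}, which goes back to \cite{BRB}.

\begin{definition}[Admissible Kernel]
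A kernel $\K\in W^{1,1}_{loc}(\Real^d)\cap C^3(\Real^d\setminus\{0\})$ is \emph{admissible} if $\K(x)=k(\abs x)$, the functions $k(r)$, $k''(r)$ and $k'(r)/r$ are monotone for small $r>0$, and $\abs{D^3\K(x)}\lesssim\abs x^{-d-1}$.
\end{definition}

We use the same local theory as \cite{B14}; see \cite{BRB,BR,AB}. For admissible $\K$ and $u_0\in L^1_+(\Real^d;(1+\abs x^2)dx)\cap L^\infty$, there is a unique weak solution on a maximal interval $[0,T_{\max})$. It is non-negative, conserves mass, and for $T<T_{\max}$ satisfies
\begin{equation}\label{eq:local}
u\in C\big([0,T];L^1((1+\abs x^2)dx)\big)\cap L^\infty\big((0,T)\times\Real^d\big),\qquad u^m\in L^2(0,T;H^1).
\end{equation}
If $T_{\max}<\infty$, then $\norm{u(t)}_\infty$ is unbounded as $t\to T_{\max}$. For $d=2$ and unbounded $u_0\in L^1_+\cap L^2$, the solution is understood as the mild solution in $C([0,T);L^2)$, whose existence and uniqueness are included in the proof below.

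\begin{theorem}[Linear diffusion]\label{thm:linear}
Let $d=2$, $m=1$, and let $\K$ be admissible with $\grad\K\in L^q$ for some $q<2$. Given $f\in L^1_+\cap L^2$, there is $\lambda_0=\lambda_0(\norm f_1,\norm f_2,\K)$ such that for $\lambda>\lambda_0$ the solution of \eqref{def:ADD} with $u_0(x)=\lambda^{-2}f(x/\lambda)$ is global and
\begin{equation}\label{ineq:decaylin}
\norm{u(t)}_\infty\lesssim t^{-1},\qquad t>0.
\end{equation}
If moreover $\abs{\grad\K(x)}\lesssim\abs x^{-\gamma}$ with $\gamma>1$, then for every $\delta>0$
\begin{equation}\label{ineq:ratelin}
\norm{u(t)-e^{t\Delta}u_0}_1\lesssim_\delta(1+t)^{-\frac12\min(1,\gamma-1)+\delta}.
\end{equation}
\end{theorem}

For $d\geq3$ the limit is the Barenblatt solution
\[
\mathcal U(t,x;M)=t^{-1}\left(C_1-\frac{m-1}{2md}\,\frac{\abs x^2}{t^{2/d}}\right)_+^{\frac1{m-1}},
\]
with $C_1$ chosen to make its mass equal to $M$.

\begin{theorem}[Nonlinear diffusion]\label{thm:nonlinear}
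Let $d\geq3$, $m=2-2/d$, and let $\K$ be admissible with $\grad\K\in L^q$ for some $q<\frac d{d-1}$. Given $f\in L^1_+(\Real^d;(1+\abs x^2)dx)\cap L^\infty$, there is $\lambda_0=\lambda_0(\norm f_1,\norm f_\infty,\K,d)$ such that for $\lambda>\lambda_0$ the solution of \eqref{def:ADD} with $u_0(x)=\lambda^{-d}f(x/\lambda)$ is global and
\begin{equation}\label{ineq:decayNL}
\norm{u(t)}_\infty\lesssim(1+t)^{-1}.
\end{equation}
If moreover $\abs{\grad\K(x)}\lesssim\abs x^{-\gamma}$ with $\gamma>d-1$, then for every $\delta>0$
\begin{equation}\label{ineq:rateNL}
\norm{u(t)-\mathcal U(t,\cdot\,;M)}_1\lesssim_\delta(1+t)^{-\frac1d\min(1,\gamma-d+1)+\delta}.
\end{equation}
\end{theorem}

\begin{remark}
In \cite{B14}, Theorem \ref{thm:linear} also requires $(1+\abs x^2)^\beta f\in L^2$ for some $\beta>2$, and $\lambda_0$ depends on this weighted norm. No weight is needed here.
\end{remark}

\begin{remark}
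Playing the exponent $p$ against $p/2$ through an inequality of Nash type \cite{Nash} is the mechanism of the iterations in \cite{Alikakos,FS}. Our barrier turns that mechanism into a single first-contact argument; we have not seen it in this form. Iteration can also be avoided with logarithmic Sobolev inequalities and a time-dependent exponent, as in \cite{BG} for pure diffusion equations. The methods for the rates are known: Duhamel's formula is used as in \cite{CCS}, as suggested in \cite{B14}, and the entropy method of \cite{CT} is perturbed as in \cite{B11}. We include both arguments, since they are short.
\end{remark}

\section{Uniform decay}
We first describe how the kernel enters. Integrating $k'''(r)=O(r^{-d-1})$ twice gives $k'(r)=\alpha r+\alpha'+O(r^{1-d})$ on $(0,\infty)$, and $\grad\K\in L^q$ forces $\alpha=\alpha'=0$. So $\abs{\grad\K(x)}\lesssim\abs x^{1-d}$, and under the hypotheses of either theorem the set
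\[
Q=\left\{q\in\big(1,\tfrac d{d-1}\big):\grad\K\in L^q\right\}
\]
is non-empty. For $q\in Q$ put $q'=q/(q-1)$ and
\[
\epsilon=\epsilon(q)=\frac dq-d+1\in(0,1).
\]
H\"older's inequality gives
\begin{equation}\label{ineq:drift}
\norm b_\infty\leq\norm{\grad\K}_q\norm u_{q'}\leq\norm{\grad\K}_qM^{1/q'}\norm u_\infty^{1/q}.
\end{equation}
If $\abs{\grad\K(x)}\lesssim\abs x^{-\gamma}$ with $\gamma>d-1$, then $Q$ contains all $q$ between $\max(1,d/\gamma)$ and $\frac d{d-1}$, so $\epsilon(q)$ can be taken arbitrarily close to $\min(1,\gamma-d+1)$. The left sides of \eqref{ineq:ratelin} and \eqref{ineq:rateNL} never exceed $2M$. Hence for these two estimates it suffices to prove the rate $t^{-\epsilon(q)/d}$ for $t\geq1$ and each $q\in Q$.

\begin{proposition}[Decay estimate]\label{prop:decay}
Let $d\geq2$. There are $c_0,\kappa>0$, depending only on $d$, with the following property. If $q\in Q$ and $u_0\in L^1_+(\Real^d;(1+\abs x^2)dx)\cap L^\infty$ satisfies
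\begin{equation}\label{ineq:small}
\norm{\grad\K}_qM^{\frac1{q'}+\frac1d}\norm{u_0}_\infty^{\epsilon/d}\leq c_0,
\end{equation}
then the solution of \eqref{def:ADD} is global and
\[
\norm{u(t)}_\infty\leq a(t):=\left(2^{-d}\norm{u_0}_\infty^{-1}+\kappa M^{-2/d}\,t\right)^{-1}.
\]
\end{proposition}

\begin{proof}
Let $y_p(t)=\int u^p(t,x)\,dx$. We claim that
\begin{equation}\label{ineq:barrier}
y_p(t)<B_p(t):=Mp^{-d}a(t)^{p-1}\qquad\text{for all }p\geq3,\ 0\leq t<T_{\max}.
\end{equation}
Taking $p$-th roots and letting $p\to\infty$ then gives $\norm{u(t)}_\infty\leq a(t)$, and hence $T_{\max}=\infty$. The weight $p^{-d}$ disappears in this limit. Its role is to make the diffusion term grow with $p$ as fast as the drift term.

For $p\geq3$, $u^{p-1}$ is a locally Lipschitz function of $u^m$. By \eqref{eq:local} it may be used as a test function, with the usual chain rule in time \cite{AL}. Write $G=\norm{\grad u^p}_1$ and $Y=y_{p+1-m}$. Then $y_p$ is locally absolutely continuous, and by $m\geq1$, Cauchy-Schwarz and Young's inequality,
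\[
\frac{y_p'}{p-1}=-\frac mp\int\frac{\abs{\grad u^p}^2}{u^{p+1-m}}\,dx+\int b\cdot\grad u^p\,dx
\leq-\frac{G^2}{pY}+\norm b_\infty G\leq-\frac{G^2}{2pY}+\frac{pY}2\norm b_\infty^2.
\]
The inequalities of H\"older and Sobolev give, for some $\nu=\nu(d)>0$,
\[
y_p^{1+1/d}\leq y_{p/2}^{2/d}\norm{u^p}_{\frac d{d-1}}\leq\nu^{-1}y_{p/2}^{2/d}\,G.
\]
Combining these with \eqref{ineq:drift}, we obtain for almost every $t$
\begin{equation}\label{ineq:Lp}
y_p'\leq\frac{p(p-1)}2F_p,\qquad
F_p:=\norm{\grad\K}_q^2\norm u_{q'}^2\,Y-\frac{\nu^2y_p^2}{p^2Y}\bigg(\frac{y_p}{y_{p/2}^2}\bigg)^{2/d}.
\end{equation}
By \eqref{eq:local}, $y_r(t)$ is jointly continuous in $(r,t)$ for $r\geq1$. In particular $F_p$ is continuous in $t$.

At $t=0$, \eqref{ineq:barrier} holds because $y_p(0)\leq M\norm{u_0}_\infty^{p-1}$ and $p<2^{p-1}$. Fix any $P>\max(3,q')$, and suppose that \eqref{ineq:barrier} fails for some exponent in $[3,P]$. By compactness there are a first such time $t_\star>0$ and a $p\in[3,P]$ such that, at $t_\star$,
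\[
y_p=B_p,\qquad y_r\leq B_r\quad\text{for all }r\in[3,P].
\]
We estimate $F_p$ at this time. Interpolating between $y_1=M$ and $y_3\leq Ma^2$ gives $y_r\leq Ma^{r-1}$ for $1\leq r\leq3$. Thus $y_r\leq M\min\big(1,(3/r)^d\big)a^{r-1}$ for all $r\in[1,P]$. It follows that
\[
\norm u_{q'}\leq M^{1/q'}a^{1/q},\qquad y_r\leq6^da^{r-p}y_p\quad\text{for }p/2\leq r\leq p.
\]
Taking $r=p+1-m$ and $r=p/2$, we find
\[
Y\leq6^da^{1-m}y_p,\qquad\frac{y_p}{y_{p/2}^2}\geq6^{-2d}\frac{a^p}{y_p}=6^{-2d}p^d\frac aM.
\]
Insert these bounds into $F_p$. The powers of $p$ cancel, and since $m-1+2/d=1$ and $2/q-m=2\epsilon/d$,
\[
F_p\leq\left(6^d\norm{\grad\K}_q^2M^{\frac2{q'}+\frac2d}a^{2\epsilon/d}-6^{-d-4}\nu^2\right)M^{-2/d}a\,y_p.
\]
Choose $\kappa=\frac12 6^{-d-4}\nu^2$ and $c_0^2=\frac14 6^{-d}\kappa$. As $a\leq2^d\norm{u_0}_\infty$ and $\epsilon<1$, condition \eqref{ineq:small} makes the bracket at most $-\kappa$. Since $a'=-\kappa M^{-2/d}a^2$ and $p>2$, at $t_\star$ we have
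\[
\frac{p(p-1)}2F_p\leq-\frac{p(p-1)}2\kappa M^{-2/d}aB_p<-(p-1)\kappa M^{-2/d}aB_p=B_p'.
\]
By continuity and \eqref{ineq:Lp}, $y_p-B_p$ is decreasing near $t_\star$. This is impossible, as it is negative before $t_\star$ and zero at $t_\star$. Since $P$ was arbitrary, \eqref{ineq:barrier} follows.
\end{proof}

\section{Linear diffusion}
The data in Theorem \ref{thm:linear} need not be bounded, so we let the heat flow smooth them for one unit of time before applying Proposition \ref{prop:decay}. We use Duhamel's formula and the heat kernel bound in $\Real^2$,
\begin{gather}
u(t)=e^{t\Delta}u_0-\int_0^t\grad\cdot e^{(t-s)\Delta}(ub)(s)\,ds,\label{eq:Duhamel}\\
\norm{\grad e^{t\Delta}w}_r\lesssim t^{-\frac12-\frac1z+\frac1r}\norm w_z,\qquad1\leq z\leq r\leq\infty.\nonumber
\end{gather}

\begin{proof}[\textbf{(Proof of Theorem \ref{thm:linear})}]
Suppose first that $f$ is bounded and compactly supported. All constants below will depend on $f$ only through upper bounds for $\norm f_1$ and $\norm f_2$. Fix $q\in Q$, let $\sigma=\frac1q-\frac12\in(0,\frac12)$, and set
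\[
N(t)=\sup_{0<s\leq t}\left(\norm{u(s)}_2+s^{1/2}\norm{u(s)}_\infty\right).
\]
By \eqref{eq:local} and \eqref{eq:Duhamel}, $N$ is continuous on $(0,T_{\max})$ with $N(0^+)=\norm{u_0}_2=\lambda^{-1}\norm f_2$. Interpolation gives $\norm{b(s)}_\infty\lesssim\norm{u(s)}_{q'}\leq s^{-\sigma}N(s)$. So for $t<\min(1,T_{\max})$,
\begin{align*}
\norm{u(t)}_2+t^{1/2}\norm{u(t)}_\infty&\leq2\norm{u_0}_2+CN(t)^2\int_0^t\frac{1+(t/s)^{1/2}}{(t-s)^{1/2}s^{\sigma}}\,ds\\
&\leq2\norm{u_0}_2+C'N(t)^2.
\end{align*}
If $\lambda$ is so large that $16C'\norm{u_0}_2<1$, continuity gives $N(t)\leq3\norm{u_0}_2$ on this interval. Hence $T_{\max}>1$ and $\norm{u(1)}_\infty\leq3\lambda^{-1}\norm f_2$. For large $\lambda$, therefore, $u(1)$ satisfies \eqref{ineq:small}. Proposition \ref{prop:decay} and the bound on $N(1)$ now give global existence and \eqref{ineq:decaylin}.

For every $q\in Q$, \eqref{ineq:drift} and \eqref{ineq:decaylin} give $\norm{b(s)}_\infty\lesssim s^{-1/q}$. By \eqref{eq:Duhamel},
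\[
\norm{u(t)-e^{t\Delta}u_0}_1\lesssim M\int_0^t(t-s)^{-1/2}s^{-1/q}\,ds\lesssim t^{-\epsilon(q)/2},
\]
which proves \eqref{ineq:ratelin}.

For general $f$, let $u_n$ be the solution generated by $\min(f,n)\mathbf 1_{\abs x<n}$. These solutions obey the estimates above uniformly in $n$; in particular they are bounded in $L^\infty(0,\infty;L^2)$. By the inequalities of H\"older and Young, $\norm{v\,\grad\K\ast w}_q\leq\norm{\grad\K}_q\norm v_2\norm w_2$. Therefore any two solutions $u,\tilde u$ of \eqref{eq:Duhamel} that are bounded in $L^2$ satisfy
\[
\norm{(u-\tilde u)(t)}_2\leq\norm{u_0-\tilde u_0}_2+C\int_0^t(t-s)^{-1/q}\norm{(u-\tilde u)(s)}_2\,ds.
\]
As $q>1$, the singular Gr\"onwall lemma shows that such solutions are unique, and that $u_n$ converges in $C([0,T];L^2)$, for every $T$, to the solution with datum $u_0$. The limit is non-negative, and it inherits \eqref{ineq:decaylin} and, by Fatou's lemma, \eqref{ineq:ratelin}.
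\end{proof}

\section{Nonlinear diffusion}
Here Proposition \ref{prop:decay} applies from time zero, and entropy is needed only for the rate. For $t\geq1/d$ introduce
\[
R=(dt)^{1/d},\qquad\tau=\log R,\qquad\xi=x/R,\qquad\theta(\tau,\xi)=R^du(t,x).
\]
In these variables $\mathcal U$ is a stationary profile $\theta_M$, and \eqref{def:ADD} reads
\begin{equation}\label{eq:FP}
\theta_\tau+\grad\cdot(\theta V)=\grad\cdot(\grad\theta^m+\xi\theta),\qquad V(\tau,\xi)=R^{d-1}b(t,R\xi).
\end{equation}
The entropy and the entropy production are
\[
H[g]=\int\left(\frac{g^m}{m-1}+\frac{\abs\xi^2}2g\right)d\xi,\qquad I[g]=\int_{\{g>0\}}\frac{\abs{\grad g^m+\xi g}^2}g\,d\xi,
\]
and we write $H[g|\theta_M]=H[g]-H[\theta_M]$.

\begin{proposition}[Csisz\'ar-Kullback and generalized logarithmic Sobolev inequalities \cite{CT,CJMTU,DD}]\label{prop:entropy}
Let $1<m<2$, and let $g\in L^1_+$ have mass $M$ and $H[g]<\infty$. Then
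\[
\norm{g-\theta_M}_1^2\lesssim_{d,m,M}H[g|\theta_M]\leq\tfrac12I[g].
\]
\end{proposition}

\begin{proof}[\textbf{(Proof of Theorem \ref{thm:nonlinear})}]
Since $M=\norm f_1$ and $\norm{u_0}_\infty=\lambda^{-d}\norm f_\infty$, the left side of \eqref{ineq:small} is $\lambda^{-\epsilon}$ times a constant. So Proposition \ref{prop:decay} gives global existence and \eqref{ineq:decayNL} for large $\lambda$.

Now take any $q\in Q$. By \eqref{ineq:drift} and \eqref{ineq:decayNL}, $\norm{V(\tau)}_\infty\lesssim R^{d-1-d/q}=e^{-\epsilon\tau}$. The entropy balance for \eqref{eq:FP} is
\begin{equation}\label{eq:Hevo}
\frac d{d\tau}H[\theta|\theta_M]=-I[\theta]+\int V\cdot(\grad\theta^m+\xi\theta)\,d\xi.
\end{equation}
To justify it, test \eqref{def:ADD} with $\frac m{m-1}(u^{m-1}-\eta^{m-1})_+$, which is a Lipschitz function of $u^m$. The drift term is at most half the dissipation plus $\frac12M\norm b_\infty^2$. Letting $\eta\downarrow0$ therefore shows that $\abs{\grad u^m}^2/u$ is integrable on $(0,T)\times\Real^d$ and gives the balance law for $\int u^m\,dx$. Cut-offs of $\abs x^2/2$ give the one for the second moment, and changing variables yields \eqref{eq:Hevo}.

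The last term in \eqref{eq:Hevo} is at most $(MI[\theta])^{1/2}\norm V_\infty$. By Young's inequality and Proposition \ref{prop:entropy},
\[
\frac d{d\tau}H[\theta|\theta_M]\leq-\frac{1+\epsilon}2I[\theta]+\frac M{2(1-\epsilon)}\norm V_\infty^2\leq-(1+\epsilon)H[\theta|\theta_M]+Ce^{-2\epsilon\tau}.
\]
Since $1+\epsilon>2\epsilon$ and $H[\theta(0)]<\infty$ by \eqref{eq:local}, we get $H[\theta|\theta_M]\lesssim e^{-2\epsilon\tau}$. Applying Proposition \ref{prop:entropy} once more,
\[
\norm{u(t)-\mathcal U(t,\cdot\,;M)}_1=\norm{\theta(\tau)-\theta_M}_1\lesssim e^{-\epsilon\tau}=(dt)^{-\epsilon(q)/d},
\]
which proves \eqref{ineq:rateNL}.
\end{proof}

\end{document}
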